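# Massey products over operads: exact values of minimal models and a converse for Eilenberg–Moore differentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a dg algebra over an operad, not necessarily Koszul, we determine the values that the operations of its minimal models take on a given tensor. They form a Massey product when that product is strictly defined, and the whole homology group otherwise. The same products describe exactly the Eilenberg–Moore differentials into the zeroth column. We then characterize the Koszul operads for which matric Massey products account for all classes killed by these differentials. They do not for Lie, Poisson, Gerstenhaber, gravity, pre-Lie or Leibniz algebras.

## 1. Introduction

Let $A$ be a dg algebra over an operad $P$, with homology $H$. Let $C$ be the Koszul dual cooperad if $P$ is Koszul, and the bar construction $BP$ in general. A *minimal model* is a minimal homotopy $P$-algebra structure on $H$ together with an ∞-quasi-isomorphism $H\rightsquigarrow A$ whose linear part chooses representative cycles. We write $m:C(H)\to H$ for the sum of its operations. The weight filtration of $C(A)$ gives the Eilenberg–Moore spectral sequence, with $E^1_n=C^{(n)}(H)$.

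### Known results

Flynn-Connolly and Moreno-Fernández [FM], extending Muro [Mu], define a Massey product $\langle x_1,\dots,x_r\rangle_\Gamma$ for each cooperation $\Gamma$ of weight $n$, when $P$ is Koszul. For $x$ in this product and $\xi=\Gamma\otimes x_1\otimes\dots\otimes x_r$, their two main theorems say the following.

- **(FM1)** $\xi$ survives to $E^n$, and $d^n\xi=(-1)^{n-1}[x]$.
- **(FM2)** In every minimal model, $m(\xi)=(-1)^{n-1}x$ modulo the images of operations of lower weight. If the tensors indexing the defining system are linearly independent, equality holds in some minimal model.

(FM1) goes back to May [M1] for associative algebras and to Allday [Al] for Lie algebras. The associative case of (FM2) goes back to [BMM]. The non-Koszul case is left for future work in [FM].

Two stronger results are known for associative algebras.

- Markl [Ma] proves that the values of $m_r(x_1,\dots,x_r)$ over all minimal models form exactly $\pm\langle x_1,\dots,x_r\rangle$, provided that the product is strictly defined and a linear independence hypothesis holds. He doubts that this has a meaningful extension beyond strictly defined products.
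- Gugenheim and May [GM, §5] prove that the classes of $H$ killed in the spectral sequence are exactly those decomposable as matric Massey products.

The recent determinant Massey products of commutative algebras [FMM] are special matric products when 2 is invertible.

### New results

In §3 we attach a Massey product $\langle\!\langle z\rangle\!\rangle\subset H_{t-1}$ to each tensor $z$ of degree $t$ in the positive-weight part $C^+(H)$. Its definition uses neither a basis nor a minimal model. Its defining equations are the usual ones with a linear term allowed. Adapting May's notion [M2], we call it *strictly defined* if every partial defining system can be completed.

**Theorem A.** *For every $z\in C^+(H)$ of degree $t$,*
$$
\{m(z): m \text{ a minimal model of }A\}=
\begin{cases}
\langle\!\langle z\rangle\!\rangle&\text{if }\langle\!\langle z\rangle\!\rangle\text{ is strictly defined},\\
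H_{t-1}&\text{otherwise.}
\end{cases}
$$

This replaces (FM2) by an equality, with no independence or Koszul hypothesis. It also removes both hypotheses from Markl's theorem, so it is new for associative algebras. Corollary 7 states that case in classical terms.

**Theorem B.** *Let $\xi\in C^{(n)}(H)$ with $n\ge1$, and let $y\in H$. Then $\xi$ survives to $E^n$ and $d^n\xi=[y]$ if and only if $y$ is the value of a closed defining system for some $z=\xi+(\text{terms of lower weight})$.*

This contains (FM1) and gives its converse. Like (FM1), it concerns differentials into column zero. Its proof is short once the definitions are in place. The harder question is whether the linear terms are needed.

Let $N(A)$ be the kernel of the map $H\to H_*(C(A))$ to Quillen homology. Let $M(A)\subset N(A)$ be the set of matric Massey products, that is, products without linear terms (§5).

**Theorem C.** *Let $P$ be Koszul, with $P(1)=\Bbbk$ and finite-dimensional components.*

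1. *$M(A)=N(A)$ for every $A$ if and only if $P^!$ satisfies the syzygy condition* (S) *of §6.*
2. *This holds when $P$ is the associative, commutative or Zinbiel operad.*
3. *For $\{j,k,l\}=\{2,3,4\}$, let $B_j\subset P^!(4)$ be spanned by the operations $\mu(\nu(u_1,u_j),\nu'(u_k,u_l))$ with $\mu,\nu,\nu'$ binary. Suppose the sum $B_2+B_3+B_4$ is not direct. Then some $A$ with finite-dimensional homology has a nonzero class in the image of $d^2:E^2_2\to E^2_0$ that has no representative in $M(A)$. This applies when $P$ is the Lie, Poisson, Gerstenhaber, gravity, pre-Lie or Leibniz operad.*

The associative case of part 2 is a form of the Gugenheim–May theorem, and the commutative case follows easily from it. Part 3 shows that their theorem does not extend to all Koszul operads.

## 2. Preliminaries

The field $\Bbbk$ has characteristic zero. For nonsymmetric operads, §§2–4 and Corollaries 6 and 7 hold over any field. Differentials have degree $-1$. Subspaces are graded, and elements are homogeneous in degree but not necessarily in weight.

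The operad $P$ is augmented, has zero differential, and satisfies $P(0)=0$. In §§2–4 we use only a twisting morphism $\tau:C\to P$ from a weight-graded dg cooperad with $C(0)=0$ and $C^{(0)}=I$, whose differential $d_C$ lowers weight by one or is zero. This covers Koszul duals, and also $BP$ weighted by the number of vertices. Our reference for operads is [LV].

Write $F_p$ for the part of $C(V)$ of weight at most $p$, and $\epsilon:C(V)\to V$ for the projection. Coalgebras are conilpotent. We write their structure map as $\Delta x=x+\Delta^+x$, with $\Delta^+x\in C^+(Y)$ for $x\in Y$. The map $C(u;v)$ applies $v$ to one argument and $u$ to the others, summed over all positions.

We use three standard consequences of cofreeness.

- Coalgebra maps $Y\to C(V)$ are the maps $\hat a=C(a)\Delta$, for $a:Y\to V$ of degree zero.
- If $E:Y\to C(V)$ satisfies $\Delta E=C(\hat a;E)\Delta$, then
$$E=C(a;\epsilon E)\Delta.\tag{1}$$
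- Maps $m:C(V)\to V$ of degree $-1$ correspond, through $\delta=d_C+C(\epsilon;m)\Delta$ and $m=\epsilon\delta$, to maps $\delta$ satisfying
$$\Delta\delta=(d_C+C(1;\delta))\Delta.\tag{2}$$

Let $\mu_A:C^+(A)\to A$ be $\tau$ followed by the algebra structure. The differential $\delta_A$ of $C(A)$ corresponds to $d\epsilon+\mu_A$. For a map $a$ into $A$, put
$$a^\star=\mu_A\,C(a)\,\Delta^+.$$

A minimal model is then a pair of maps $m:C(H)\to H$ and $f:C(H)\to A$ such that $m|_H=0$, $\delta^2=0$, $f|_H$ chooses representative cycles, and
$$df+f^\star=f\delta.$$

The map $\hat f$ induces the identity on $E^1$, so the spectral sequence can be computed in any minimal model. There $E^n_n$ is represented by the $z\in F_n$ with $\delta z\in H$, and $E^n_0=H/(H\cap\delta F_{n-1})$. Hence
$$
\xi\text{ survives to }E^n\text{ and }d^n\xi=[y]
\iff
\delta z=y\text{ for some }z\in C^+(H)\cap(\xi+F_{n-1}).\tag{3}
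$$

**Lemma 1.** *For $w\in C(V)$ there is a smallest subspace $S=\operatorname{supp}w$ of $V$ with $w\in C(S)$, and it is finite-dimensional. If $v:V\to V$ is homogeneous and $C(1;v)w\in C(S)$, then $v(S)\subset S$.*

*Proof.* Identify the arity $r$ component of $w$ with an invariant tensor $w_r\in C(r)\otimes V^{\otimes r}$. Then $S$ is spanned by the contractions of the $w_r$ with linear forms on all factors except the last.

Write $V=S\oplus W$, with projection $\pi$ onto $W$. The part of $C(1;v)w$ with one argument in $W$ is $\sum_r r\,(1\otimes\pi v)w_r$. If it vanishes, then $\pi v$ kills all these contractions.

In the nonsymmetric case, leave each factor $V$ uncontracted in turn. The $r$ positions then lie in different summands, so no division is needed. ∎

For $z\in C(H)$, define
$$K_z=\operatorname{supp}(\Delta^+z)\subset C(H),\qquad X_z=H+K_z.$$
For an associative word $z=[x_1|\cdots|x_r]\neq0$, the space $K_z$ is spanned by the proper consecutive subwords.

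Coassociativity gives $C(\Delta)\Delta^+z\in C(C(K_z))$, and the support of this element is $\Delta(K_z)$. So $K_z$ is a subcoalgebra, and therefore so are $X_z$ and $X_z+\Bbbk z$. Every subcoalgebra containing $z$ contains $K_z$. If $z\in F_n$, then $K_z\subset F_{n-1}$.

## 3. Defining systems

Let $X\subset C(H)$ be a subcoalgebra containing $H$, and let $\lambda:X\to H$ have degree $-1$ and vanish on $H$. For $x\in C(H)$ with $K_x\subset X$, put
$$\partial^+x=d_Cx+C(\epsilon;\lambda)\Delta^+x\in C^+(H).$$
This depends only on $\lambda|_{K_x}$. For $x\in X$, put $\partial x=\lambda x+\partial^+x$. Both $\partial$ and $\partial^+$ lower the filtration.

**Definition.** A *system on $X$* consists of such a $\lambda$ and a degree zero map $a:X\to A$, choosing representative cycles on $H$, such that
$$\partial X\subset X,\qquad da+a^\star=a\partial.\tag{4}$$

Let $z\in C^+(H)$.

- A *defining system for $z$* is a system on $X_z$ with $\partial^+z\in X_z$. It is *closed* if $\partial^+z=0$.
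- Its *value* is the class of $a^\star z-a\partial^+z$. Proposition 4 shows that this element is a cycle.
- $\langle\!\langle z\rangle\!\rangle$ is the set of all values.
- $\langle\!\langle z\rangle\!\rangle$ is *strictly defined* if, for each $p\geq0$, every system on $X_z\cap F_p$ extends to a defining system for $z$.

We call $a\partial$ the *linear term*. When $d_C=0$ and $\lambda=0$ it vanishes, and (4) is the usual equation for a defining system.

The next lemma is a relative form of Kadeishvili's induction [Ka, Pe].

**Lemma 2.** *Every system on $X$ is the restriction of a minimal model.*

*Proof.* First consider a pair $(a,\lambda)$ on a subcoalgebra $Y\supset H$ satisfying all the requirements except possibly the equation in (4). Put
$$\Theta=da+a^\star-a\partial,\qquad E=\delta_A\hat a-\hat a\partial.$$
By (2), $\Delta E=C(\hat a;E)\Delta$ and $\Delta\partial^2=C(1;\partial^2)\Delta$. Hence by (1),
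$$E=C(a;\Theta)\Delta,\qquad \partial^2=C(\epsilon;\epsilon\partial^2)\Delta.$$

Let $x\in Y$, and suppose that $\Theta$ and $\partial^2$ vanish on a subcoalgebra containing $K_x$ and $\partial x$. Then $Ex=\Theta x$, $E\partial x=0$ and $\partial^2x\in H$. The identity $\delta_AE+E\partial=-\hat a\partial^2$ gives $d\Theta x=-a(\partial^2x)$. Since $a$ chooses representatives on $H$, we conclude that
$$\partial^2x=0,\qquad d\Theta x=0.\tag{5}$$
In particular, by induction on the filtration, every system satisfies $\partial^2=0$.

By Zorn's lemma we may assume that the given system has no proper extension. Suppose $X\ne C(H)$, and choose $x\in F_p\setminus X$ with $p$ minimal. Then $K_x$ and $\partial^+x$ lie in $F_{p-1}\subset X$, and $Y=X\oplus\Bbbk x$ is a subcoalgebra.

Provisionally set $a(x)=0$ and $\lambda(x)=0$. By (5), $c=a^\star x-a\partial^+x$ is a cycle. Now reset $\lambda(x)=[c]$, and choose $a(x)$ with $da(x)=a([c])-c$. This is a system on $Y$, a contradiction. So $X=C(H)$, and the system is a minimal model. ∎

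**Lemma 3.** *If a minimal model satisfies $\delta z\in X_z$, then $\delta K_z\subset K_z$.*

*Proof.* Since $\Delta^+H=0$, we have $\Delta^+\delta z\in C(K_z)$. By (2),
$$C(1;\delta)\Delta^+z=\Delta^+\delta z-d_C\Delta^+z\in C(K_z),$$
where $d_C$ acts on the outer copy of $C$. Apply Lemma 1. ∎

**Proposition 4.** *Let $z\in C^+(H)$.*

1. *The defining systems for $z$ are exactly the restrictions of the minimal models with $\delta z\in X_z$. The value of such a restriction is $m(z)$, and it is closed exactly when $\delta z\in H$.*
2. *$\langle\!\langle z\rangle\!\rangle$ is strictly defined if and only if $\delta z\in X_z$ in every minimal model.*

*Proof.* (1) By Lemma 2, a defining system extends to a minimal model, and then $\delta z=m(z)+\partial^+z\in X_z$. Conversely, by Lemma 3, a model with $\delta z\in X_z$ restricts to a defining system. Evaluating $df+f^\star=f\delta$ on $z$ gives
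$$a^\star z-a\partial^+z=f(m(z))-df(z),$$
which is a cycle representing $m(z)$.

(2) If $\delta z\in X_z$ in every model, Lemma 2 and part 1 complete every partial system.

Conversely, assume the product is strictly defined, and fix a minimal model. Put $X^p=X_z\cap F_p$. We show by induction that $\delta X^p\subset X^p$, which is clear for $p=0$. If it holds for $p$, the model restricts to a system on $X^p$, and this extends to some defining system $(a,\lambda)$. For $x\in X^{p+1}$ we have $K_x\subset X^p$, so
$$\delta x-m(x)=\partial^+x\in X_z\cap F_p.$$
This proves the inductive step.

For large $p$ we have $X^p=X_z$. So the model restricts to a system on $X_z$, which by hypothesis is a defining system. Thus $\delta z\in X_z$. ∎

## 4. Proofs of Theorems A and B

*Proof of Theorem A.* The strictly defined case follows from Proposition 4.

Otherwise, some minimal model has $\delta z\notin X_z$. Since $z$ and $\delta z$ have different degrees, $\delta z$ does not lie in the subcoalgebra $Y=X_z+\Bbbk z$. Given any $h\in H_{t-1}$, choose a degree zero map $g:C(H)\to H$ with
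$$g|_Y=0,\qquad g(\delta z)=h-m(z).$$

Let $\Phi=C(\epsilon+g)\Delta$. It is a coalgebra automorphism, because $\Phi-1$ lowers the filtration. It is the identity on $Y$, and in particular on $H$ and on $z$. Therefore $\delta'=\Phi\delta\Phi^{-1}$, together with $\hat f\Phi^{-1}$, is a minimal model. Its value on $z$ is
$$m'(z)=\epsilon\Phi\delta z=m(z)+g(\delta z)=h.\qquad∎$$

For associative triple products, Markl [Ma, §2] observed that the term $g(\delta z)$ cannot be controlled.

*Proof of Theorem B.* By Proposition 4(1), $y$ is the value of a closed defining system for $z$ exactly when $\delta z=y$ in some minimal model. Now apply (3), which holds in every minimal model. ∎

## 5. Comparison with earlier Massey products

From now on $P$ is Koszul and $C$ is its Koszul dual, so $d_C=0$.

### Matric products

Consider a $C$-coalgebra $K=K'\oplus\Bbbk\omega$ with $\Delta^+K\subset C(K')$, and a degree zero map $a:K'\to A$ with $da+a^\star=0$. Set $a(\omega)=0$. By (1),
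$$\delta_A\hat a(K')=0,\qquad \delta_A\hat a(\omega)=a^\star\omega.\tag{6}$$

We call $[a^\star\omega]\in H$ a *matric Massey product*. It has *order at most $n$* if $\Delta\omega\in F_nC(K)$. Its *symbol* is then the class of $\hat a(\omega)$ in $E^1_n$.

Indexing by coalgebras is due to Fuchs and Lang Weldon [FL] for Lie and commutative algebras. May's products [M2], with entries in $A$, come from duals of algebras of strictly block upper triangular matrices.

**Proposition 5.** *Fix any minimal model. A class $y$ is a matric product of order at most $n$ with symbol $\xi$ if and only if some $z\in C^+(H)\cap(\xi+F_{n-1})$ satisfies $\delta z=y$ and $\delta K_z=0$.*

*Proof.* Given such a $z\neq0$, take $K'=K_z$, $\omega=z$ and $a=f|_{K_z}$. The case $z=0$ is trivial.

Conversely, an ∞-quasi-isomorphism has an ∞-morphism in the opposite direction that inverts it on homology [LV, Theorem 10.4.4]. So there is a dg coalgebra map $G:C(A)\to C(H)$ whose linear part induces the identity of $H$. Let $z$ be the positive-weight part of $G\hat a(\omega)$. Then $K_z\subset G\hat a(K')$, and (6) gives $\delta z=y$ and $\delta K_z=0$. ∎

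Thus matric products are exactly the values of defining systems with $\lambda=0$.

### The products of [FM]

Take symbols $e_i$ of degree $|x_i|$, and put $\omega=\Gamma\otimes e_1\otimes\dots\otimes e_r$. Let $K'$ be spanned by the tensors $\mu\otimes e_{k_1}\otimes\dots\otimes e_{k_l}$, where $(\mu,(k_1,\dots,k_l))$ runs through the indexing set of [FM]. Their proof of (FM1) shows that $\Delta^+K\subset C(K')$.

Multiply the weight $w$ entries of their defining system by $(-1)^w$. Their equations become $da+a^\star=0$, the symbol is $\xi$, and the value is $(-1)^{n-1}x$.

Proposition 5 and Theorem B now give (FM1). The first half of (FM2) is the identity $m(z)=m(\xi)+m(z-\xi)$. Under their independence hypothesis, $e_i\mapsto x_i$ embeds $K'$ in $C(H)$ with image containing $K_\xi$. Hence $(-1)^{n-1}x\in\langle\!\langle\xi\rangle\!\rangle$, and Theorem A gives the second half.

### When the linear terms vanish automatically

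**Corollary 6.** *Let $\xi\in C^{(n)}(H)$, and assume one of the following.*

- *(i) $\operatorname{supp}\xi\cap N(A)=0$.*
- *(ii) $A$ is associative, $\xi=[x_1|\cdots|x_r]\ne0$, and the degrees of the $x_i$ are all positive or all negative.*

*Then every defining system for $\xi$ has $\lambda=0$. Moreover, $\langle\!\langle\xi\rangle\!\rangle$ is strictly defined if and only if $\langle\!\langle\eta\rangle\!\rangle=\{0\}$ for all $\eta$ in a set of weight-homogeneous elements spanning $K_\xi\cap C^+(H)$.*

*Proof.* The space $K_\xi$ is weight-graded and contained in $C(\operatorname{supp}\xi)$. Take a minimal model with $\delta\xi\in X_\xi$. We show that $m=0$ on $K_\xi$.

In case (i), suppose $\eta\in K_\xi$ has least weight with $m(\eta)\neq0$. Then $\delta\eta=m(\eta)$. By Lemma 3, this nonzero class lies in $K_\xi\cap N(A)\subset\operatorname{supp}\xi\cap N(A)$, a contradiction.

In case (ii), no nonempty sum of the suspended degrees $|x_i|+1$ equals $1$. So no proper subword has the degree of $\delta\xi$, and $\delta\xi\in H$. Suppose $m$ is nonzero on a subword of length $k<r$, and let the leftmost such subword begin at position $i$. The length $r-k+1$ part of $\delta\xi$ contains the nonzero term
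$$\pm[x_1|\cdots|m_k(x_i,\dots,x_{i+k-1})|\cdots|x_r].$$
Every other nonzero term has $i$th letter $x_i$, whose degree differs from that of $m_k(x_i,\dots,x_{i+k-1})$. So this term cannot cancel, a contradiction.

If $\langle\!\langle\xi\rangle\!\rangle$ is strictly defined, it follows that $\delta K_\xi=0$ in every model. Then each $\langle\!\langle\eta\rangle\!\rangle$ equals $\{0\}$ by Proposition 4.

Conversely, assume these products equal $\{0\}$, and take any model. If $m$ vanishes on $K_\xi$ below the weight of $\eta$, then $\delta\eta\in H$, so $m(\eta)\in\langle\!\langle\eta\rangle\!\rangle=\{0\}$. By induction $m=0$ on $K_\xi$. Hence $\delta\xi\in H$, and Proposition 4(2) applies. ∎

Call a classical associative defining system *linear* if its entries satisfy all linear relations that hold among the corresponding tensors $x_i\otimes\dots\otimes x_j$. Let $\langle x_1,\dots,x_r\rangle^{\rm lin}$ be the set of values of linear systems. For linearly independent inputs this is the ordinary Massey product. For equal inputs it is Kraines's restricted product [Kr].

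Up to the usual signs, linear systems are the solutions of $da+a^\star=0$ on $K_\xi$ that represent the inputs. Theorem A and Corollary 6 therefore give the following.

**Corollary 7.** *Let $x_1,\dots,x_r$ be nonzero cohomology classes of positive degree in a dg associative algebra over any field. If $\langle x_i,\dots,x_j\rangle^{\rm lin}=\{0\}$ for every proper subinterval with $i<j$, then the values of $m_r(x_1,\dots,x_r)$ form exactly $\langle x_1,\dots,x_r\rangle^{\rm lin}$, up to a fixed sign. Otherwise every class of the appropriate degree is a value.*

In particular, the formula $\pm m_r(x_1,\dots,x_r)\in\langle x_1,\dots,x_r\rangle$, with this fixed sign, holds in all minimal models exactly when the first case occurs or the Massey product is the whole group.

For an example, take $A=\Bbbk\langle x,h\rangle/(x^2)$ with zero differential and $x,h$ of cohomological degree one. Then $\langle x,x,x\rangle=\Bbbk xh+\Bbbk hx$, whereas the values of $m_3(x,x,x)$ form the line $\Bbbk(xh+hx)$. So the independence hypothesis in (FM2) cannot simply be deleted.

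## 6. Proof of Theorem C

We work with linearly compact graded spaces, that is, duals of graded vector spaces. Maps are continuous, subspaces are closed, and tensor products are completed. This category is opposite to that of graded vector spaces, so images are closed and complements exist.

Let $Q=C^*$. This is $P^!$ up to operadic suspension, which only shifts the degrees of algebras. The complete free $Q$-algebra on $V$ is
$$R=\widehat Q(V)=\prod_{r\ge1}Q(r)\otimes_{\mathbb S_r}V^{\otimes r}.$$
Write $R^2$ for its part of arity at least two. For $W\subset R$, put
$$J(W)=\operatorname{im}\Big(\prod_{r\ge2}Q(r)\otimes R^{\otimes(r-1)}\otimes W\to R\Big).$$

**Condition (S).** *For all $V,U$ and every degree $-1$ derivation $b$ of $T=\widehat Q(V\oplus U)$ with $bV=0$ and $bU\subset\widehat Q(V)^2$, every cycle in $J(bU)\subset T$ is a boundary.*

Here $(T,b)$ is the Koszul complex of a family of relations in a free algebra. We write $T=\prod T_n$, where $n$ counts the arguments from $U$. Then $bT_n\subset T_{n-1}$.

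### Dual formulation

A minimal model gives an algebra $R=C(H)^*=\widehat Q(H^*)$ with a square-zero derivation $D=\delta^*$ such that $DR\subset R^2$. Every such pair $(R,D)$ arises from some $A$, because every homotopy $P$-algebra has an ∞-quasi-isomorphism to a dg $P$-algebra [LV, Theorem 11.4.4].

Put $J=J(DR)$, so that $D(R^2)\subset J$. For $z\in C(H)$ we have
$$\delta z\in H\iff z\perp D(R^2),\qquad \delta K_z=0\iff z\perp J.$$
The second equivalence uses the description of supports in Lemma 1.

Hence $N(A)=\delta\big((D(R^2))^\perp\big)$, and by Proposition 5,
$$M(A)=\delta(J^\perp).\tag{7}$$
Since $J^\perp+\ker\delta=(J\cap DR)^\perp$, we obtain
$$M(A)=N(A)\iff J\cap DR\subset D(R^2).\tag{8}$$

### Proof of part 1

**Sufficiency.** Assume (S), and let $c\in J\cap DR$ in $R=\widehat Q(V)$. Let $\varphi:U\to R$ be the inclusion of a complement of $\ker D$.

On $T=\widehat Q(V\oplus U)$, define $b$ by $bV=0$ and $bu=D\varphi(u)$. Thus $bU=DR$. Extend $D$ by $DU=0$, and extend $\varphi$ to the algebra map $T\to R$ that is the identity on $R$. Checking on generators gives
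$$D^2=b^2=Db+bD=0,\qquad \varphi(D+b)=D\varphi.$$

Since $c\in J$, we can write $c=bc_1$ with $c_1\in T_1\cap T^2$. For $n\ge1$ we have $DT_n\subset J(bU)$, because $DV\subset bU$ and $DU=0$.

Now $bDc_1=-Dc=0$, so (S) gives $c_2\in T_2$ with $bc_2=-Dc_1$. Inductively, $bDc_n=-Dbc_n=D^2c_{n-1}=0$, so there is $c_{n+1}\in T_{n+1}$ with $bc_{n+1}=-Dc_n$.

The sum $\tilde c=\sum_{n\geq 1}c_n$ converges in $T^2$ and satisfies $(D+b)\tilde c=c$. Thus $c=D\varphi(\tilde c)\in D(R^2)$, and (8) gives $M(A)=N(A)$.

**Necessity.** Assume $M(A)=N(A)$ for all $A$. Let $(T,b)$ be as in (S), and let $c\in J(bU)$ be a cycle. Treating components separately, we may assume $c\in T_n$.

Adjoin a generator $g$ with $bg=c$, and count it as $n+1$ arguments from $U$. By (8), $c=bw$ for a decomposable element $w$ of the enlarged algebra. We may take $w$ to have count $n+1$. Then
$$w=w_0+L(g),$$
where $w_0\in T_{n+1}$, and each term of $L(g)$ has one argument $g$ and at least one further argument, all further arguments being from $V$.

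Substitution for $g$ defines a degree zero operator $L$ on $T$. It commutes with $b$ and raises arity. From $c=bw_0+Lc$ we get
$$c=b\Big(\sum_{j\ge0}L^jw_0\Big).$$
This proves (S). ∎

### Proof of part 2

In each case we show that every cycle in the ideal generated by $bT$ is a boundary. This ideal contains $J(bU)$.

**Associative algebras.** Here $T$ is a complete tensor algebra. Let $T_+$ be its unitalization and $I$ the ideal generated by $bT$. The Leibniz rule gives $I=(bT)T_+$, so $IT$ has a complement $W$ in $I$ with $W\subset bT$.

The multiplication map $W\otimes T_+\to I$ is surjective by completeness. The augmentation ideal is a free module, so
$$\operatorname{Tor}_1^{T_+}(I,\Bbbk)=\operatorname{Tor}_2^{T_+}(T_+/I,\Bbbk)=0.$$
By Nakayama's lemma, the multiplication map is therefore also injective.

Since $bW=0$, the cycles of $I$ form $W\otimes Z(T_+)$, where $Z$ denotes cycles. They are boundaries in $T$, because $W$ consists of boundaries. Symmetrically, $I\cong T_+\otimes W'$ for some $W'\subset bT$.

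**Commutative algebras.** Here $T$ is a complete free Lie algebra. By the Poincaré–Birkhoff–Witt theorem it is a direct summand, as a complex, of its complete enveloping algebra, which is a tensor algebra. Apply the associative case and project.

**Zinbiel algebras.** Here $T$ is the complete free Leibniz algebra on $Y=V\oplus U$. By [LP], $T=Y\otimes S_+$, where $S_+$ is the unital complete tensor algebra on $Y$. The bracket is $[x,y]=x\rho(y)$, where $\rho$ is the projection of $T$ onto the free Lie algebra inside $S_+$.

The derivation $b$ descends along $\rho$ and extends to $S_+$, making $T$ a right dg module. Let $I\subset S_+$ be the ideal generated by the boundaries, or equivalently by the Lie elements $\rho(bY)$. Then $\rho(bT+TI)\subset I$. Together with the Leibniz rule, this shows that $bT+TI$ is an ideal of $T$.

A cycle in this ideal differs by a boundary from a cycle in $TI$. By the associative case, $TI\cong T\otimes W'$ with $W'\subset bS_+$. Its cycles form $Z(T)\otimes W'$, so they are boundaries in $T$. ∎

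### Proof of part 3

Take four closed generators $u_1,\dots,u_4$. The hypothesis gives a homogeneous multilinear relation
$$\rho_2+\rho_3+\rho_4=0,\qquad \rho_j\in B_j,$$
in which not all $\rho_j$ vanish.

For each $i<j$, adjoin a space of generators $U_{ij}$ that $D$ maps isomorphically onto the span of the binary products of $u_i$ and $u_j$. Call the resulting complete free algebra $T$. It is multigraded by the number of occurrences of each index.

In $\rho_j$, replace each factor $\nu(u_1,u_j)$ by its preimage in $U_{1j}$. With the appropriate signs, this gives an element $c_j$ with $Dc_j=\rho_j$. The other factor $\nu'(u_k,u_l)$ is a boundary. So $c=c_2+c_3+c_4$ is a cycle in $J(DT)$.

We claim that $c$ is not a boundary. Otherwise $c=Dw$, where $w$ has multidegree $(1,1,1,1)$ and two arguments from the spaces $U_{ij}$. Any such element is a sum $w_2+w_3+w_4$, with $w_j$ a combination of binary products of $U_{1j}$ and $U_{kl}$.

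Each monomial of $c_j$ and of $Dw_j$ has exactly one $U$-argument, and that argument lies in $U_{1j}\oplus U_{kl}$. For different $j$, these monomials lie in different direct summands. Hence $c_j=Dw_j$, and $\rho_j=0$ for all $j$, a contradiction.

Now adjoin a generator $g$ with $Dg=c$. This gives a finitely generated pair $(R,D)$, and hence an algebra $A$ with finite-dimensional homology. Let $y\in H$ be the linear form on $R$ that reads off the coefficient of $g$.

By the claim, there is a linear form $z$ with $z(c)=1$ and $z(Dw)=0$ for all $w$ as above. Choose it supported on the monomials of weight two and multidegree $(1,1,1,1)$ that have one $U$-argument. Then $z\in C^{(2)}(H)$ and $z\circ D=y$, so $d^2z=\pm[y]$.

Since $Dg\in J(DR)$, equation (7) shows that $g$ vanishes on $M(A)$. In particular it vanishes on $\delta F_1\subset M(A)$. So $g$ takes the value $1$ on every representative of $[y]\in E^2_0$. This class is therefore nonzero and has no representative in $M(A)$.

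It remains to check the examples. The duals of the Lie, Poisson, Gerstenhaber and gravity operads contain a commutative associative product, up to suspension. The dual of the pre-Lie operad is the permutative operad. In all of these,
$$(u_1u_2)(u_3u_4)=(u_1u_3)(u_2u_4)\ne0.$$
The dual of the Leibniz operad is the Zinbiel operad. There, with $u\cdot v=u\prec v+v\prec u$,
$$(u_1\prec u_2)\prec(u_3\cdot u_4)=u_1\prec(u_2\cdot u_3\cdot u_4)=(u_1\prec u_3)\prec(u_2\cdot u_4)\neq0.$$
So $B_2\cap B_3\neq0$ in every case. ∎

## 7. Two examples

**The rational Hurewicz map.** Consider the simply connected space with Sullivan model
$$\Lambda(p,q,v,g),\qquad |p|=|q|=3,\quad |v|=5,\quad |g|=10,$$
where $Dv=pq$ and $Dg=pqv$. Its rational cohomology vanishes in degree 10, so the homotopy class dual to $g$ has zero Hurewicz image. But $Dg=(Dv)v\in J$. By (7), this class is not a matric Massey product of any order in the Quillen Lie model, nor a linear combination of such products.

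**Theorem B needs linear terms even for associative algebras.** Let $R$ be the complete tensor algebra on even cycles $p_1,\dots,p_6$ and generators $u,v,w,g$, with
$$Du=p_1p_2p_3,\quad Dv=p_4p_5p_6,\quad Dw=p_3p_4,\quad Dg=p_1p_2(p_3v-wp_5p_6).$$
Let $y$ read off the coefficient of $g$, and let $z$ be the sum of the coefficients of $p_1p_2p_3v$ and $up_4p_5p_6$. The only monomials whose differentials involve these two words are $g$ and $uv$, and $z(D(uv))=0$. So $z\circ D=y$, and $d^3z=\pm[y]$.

However, $Dg$ equals $(Du)v$ minus a word of length five. Hence $g$ vanishes on $\delta F_2$ and on $\delta(J^\perp\cap F_3)$. By Proposition 5, no representative of $[y]\in E^3_0$ is a matric product of order at most three with entries in $A$. Theorem C(2) shows that $y$ is a matric product of higher order.
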